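\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath}

\newcommand{\BJ}{\mathsf{J}}
\newcommand{\BI}{\mathsf{I}}
\newcommand{\BK}{\mathsf{K}}
\newcommand{\Tr}{\mathop{\rm Tr}}
\newcommand{\erf}{\mathop{\rm erf}}
\newcommand{\pr}{\partial}

\begin{document}

\centerline{\Large \bf Multi--point correlation functions as string amplitudes}
\centerline{\Large \bf in SYM/pp--wave correspondence}

\vspace{8mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We calculate separately the two sides of the SYM/pp--wave correspondence for any
number of external states and at any genus, in the regime
$1\ll\sqrt{\lambda}\ll J$. They coincide, including the normalization and the
dependence on the positions on $S^3\times R$. In String Theory each light--cone
interaction point, integrated over its time, gives a rational factor times
$s\,\BK_1(s)$. Here $s$ is the product of the transverse separations of the incoming
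and of the outgoing strings in units of $2\pi\alpha'$. In Yang--Mills theory the same
function arises from a sum of octagon determinants, which we evaluate in this limit
together with its first correction. The inputs are the known light--cone vertex and
the hexagon representation of the correlators, and no parameter is adjusted. In
particular, the four--point function has a finite limit which depends on the coupling.
\end{abstract}

\vspace{5mm}

\section{Introduction}

A duality can be tested only after it has been turned into an equation whose two sides
are calculable separately. For the correspondence \cite{BMN} between ${\cal N}=4$ SUSY
Yang--Mills theory (SYM) and String Theory (ST) on the pp--wave, such an equation was
proposed by Akhmedov \cite{Akh}. It equates the normalized connected $K$--point
functions of operators with large charge $J$ on $S^3\times R$ to $K$--string amplitudes
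in the light--cone (LC) gauge. The Kaluza--Klein (KK) modes on $S^3$ become the
center of mass oscillators of the strings. The check in \cite{Akh} concerns the
space--time dependence of the planar correlators with $K=2,3$, which conformal
symmetry fixes once the dimensions are known. This dependence becomes dynamical only
for $K\geq4$. The present situation is as follows.

\begin{itemize}
\item Non--planar two--point functions \cite{torus} are related to the LC Hamiltonian by
a change of basis \cite{basis}. In the free SYM they can be assembled from cubic
vertices at higher genus \cite{Huang}.

\item Three--point functions were related to the cubic vertex by Dobashi and Yoneya
\cite{DY}, in the Euclidean picture of \cite{DSY}; see also \cite{BZ}. For higher $K$
there is a proposal in a short distance limit \cite{CKT}. However, it was argued in
\cite{BKPSS} that four--point functions are ill defined in the double scaling limit.

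\item The hexagon formalism \cite{hex} expresses four--point functions of long
operators through the octagon \cite{Cor}, which is a Fredholm determinant at any
coupling \cite{KPS,BK}. Bargheer, Coronado and Vieira \cite{BCV1} extended this to all
genera at fixed $J^2/N$. The sum of octagons over the diagonal bridge was introduced
in \cite{CHC}. An octagon was related to the three--string vertex in \cite{BaJa}.

\item The strong coupling expansion of the octagon is known \cite{BCV2,BK}. Comparisons
of such correlators with ST are semiclassical. The areas of the world--sheets were
matched in \cite{CT,BKS} and \cite{Bel}. The last paper also reproduces a part of the
one--loop correction, and leaves the full one--loop determinant open.
\end{itemize}

Thus, as far as we know, no complete pp--wave amplitude with $K\geq4$ has been compared
with a correlator of the interacting SYM. In this note we make the comparison for all
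$K$ and all genera, in a regime where the amplitude is not given by a saddle point.

Let us state the result. The gauge group is $U(N)$, $\lambda=g_{YM}^2N$ and
$g=\sqrt\lambda/4\pi$. The scalars have the propagator $1/(Nx^2)$, and
$Z=(\Phi_8+{\rm i}\Phi_9)/\sqrt2$, $\Phi=(\Phi_4,\dots,\Phi_7)$. We label incoming
operators by $i,i'$, outgoing ones by $j,j'$, and either kind by $a=1,\dots,K$. Each
operator depends on two real four--vectors $x_a,y_a$ and a constant $c_a>0$:
\begin{eqnarray}
{\cal O}_i&=&\frac{1}{\sqrt{J_i}}\Tr\left[c_i\left(Z+\sqrt2\,y_i\cdot\Phi-y_i^2\,\bar Z\right)\right]^{J_i}(x_i),
\nonumber\\
\overline{\cal O}_j&=&\frac{1}{\sqrt{J_j}}\Tr\left[\frac{c_j}{x_j^2}\left(\bar Z+\sqrt2\,y_j\cdot\Phi-y_j^2\,Z\right)\right]^{J_j}
\left(\frac{x_j}{x_j^2}\right).\label{ops}
\end{eqnarray}
The expansion in $x$ generates the KK modes, and the expansion in $y$ generates
insertions of $\Phi$ without phases. We form the eight--vectors $A_i=(x_i,y_i)$,
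$B_j=(x_j,y_j)$ and write $x_{ii'}=x_i-x_{i'}$, etc. The propagators between the fields
in (\ref{ops}) are $1/N$ times
\begin{equation}\label{props}
d_{ij}=c_ic_j\,\frac{1+2y_i\cdot y_j+y_i^2y_j^2}{1-2x_i\cdot x_j+x_i^2x_j^2},\qquad
d_{ii'}=-c_ic_{i'}\frac{y_{ii'}^2}{x_{ii'}^2},\qquad
d_{jj'}=-c_jc_{j'}\frac{y_{jj'}^2}{x_{jj'}^2},
\end{equation}
and we put $d_{aa}=0$.

Let $G_h$ be the genus $h$ connected correlator of the operators (\ref{ops}). We sum it
over the length of the last outgoing operator, i.e. over the integer
$\sum_jJ_j-\sum_iJ_i$. This corresponds to removing the $\delta$--function of $p^+$
from a string amplitude. The limit is taken in two steps.

\begin{itemize}
\item[(I)] $J=\sum_iJ_i\to\infty$ in each term of the sum, with $g$, $g_2=J^2/N$ and
$r_a=J_a/J$ fixed. The data $x_a,y_a,c_a$ converge in such a way that
$J\log d_{ij}\to w_{ij}$ is finite.

\item[(II)] $g\to\infty$, with $\sqrt g\,A_i$ and $\sqrt g\,B_j$ tending to finite limits
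and $c_a\to1$.
\end{itemize}

We assume that the points $\sqrt g\,x_i$ are distinct, that the $\sqrt g\,x_j$ are
distinct, and that $|d_{ii'}|,|d_{jj'}|<1$, all of this also in the limit. We also
assume that no non--empty proper subset of the $r_i$ has the same sum as a subset of the
$r_j$. The condition (I) is easy to satisfy. Take $x_i\cdot x_j=y_i\cdot y_j=0$,
$|x_a|=R_x$, $|y_a|=R_y$ and $c_a^2=(1+R_x^4)/(1+R_y^4)$. Then the two groups of
operators lie on two linked great circles of $S^3$ at two different times, and
$d_{ij}=1$. Displacements of order $1/J$ turn on $w_{ij}$.

Let ${\cal A}_h$ be the corresponding LC amplitude and let $V=2h-2+K\geq1$. Our result is
\begin{equation}\label{main}
\lim J^{\frac K2-1}G_h
=g_2^V\prod_a\sqrt{r_a}\;\sum_\Gamma\frac1{|{\rm Aut}\,\Gamma|}
\int_{{\cal C}_\Gamma}d\rho\;e^{\sum_ew_e\rho_e}\prod_{v=1}^VF_v
=\lim J^{\frac K2-1}{\cal A}_h .
\end{equation}
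The sum is over connected ribbon graphs of genus $h$ with $K$ labelled nodes, such that
each edge $e$ joins an incoming node to an outgoing one and each face $v$ is a
quadrilateral. The polytope ${\cal C}_\Gamma$ is defined by $\rho_e>0$,
$\sum_{e\ni a}\rho_e=r_a$. The measure $d\rho$ is the product of $d\rho_e$ over the
edges outside a spanning tree. A face with the corners $i,j,i',j'$ has the weight
\begin{equation}\label{F}
F=\frac{1-dd'}{(1-d)(1-d')}\;s\,\BK_1(s),\qquad
s=2g\,|A_{ii'}|\,|B_{jj'}|,\quad d=d_{ii'},\quad d'=d_{jj'} .
\end{equation}
Here and below $\BJ,\BI,\BK$ are the Bessel functions, and $s\BK_1(s)=1$ at $s=0$. We
also extend (\ref{main}) to excited strings, which correspond to operators with phases.

The first equality in (\ref{main}) is derived in section 3 from the hexagon
representation. We take that representation from the literature. It comes from
integrability and agrees with the known loop calculations, but it has not been proved
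from the Feynman rules. The second equality is derived in section 2 from the LC vertex.
There the pp--wave limit comes first and $J/g\to\infty$ second. The latter limit is
taken in the integrand on the moduli space, and this is what we mean by the amplitude
at infinite $\mu\alpha'p^+$. Finite $\lambda/J^2$ is not covered.

\section{String Theory side}

We first recall the states and the cubic vertex. Then we cut an arbitrary LC diagram
into strips, solve the equations of motion on it and integrate over the interaction
times.

\subsection{States and the cubic vertex}

We use Euclidean LC time, as in \cite{DSY}. The world--sheet coordinates are measured in
units of $1/\mu$, and the eight transverse coordinates $X$ in units of the AdS radius
$R$, where $R^2=4\pi g\,\alpha'$. The action \cite{Met} is
\begin{equation}\label{act}
S=g\int d\tau\,d\sigma\left[(\pr_\tau X)^2+(\pr_\sigma X)^2+X^2\right]+{\rm fermions}.
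\end{equation}
The string $a$ has the circumference $2\pi\mu\alpha'p_a^+=J_a/2g$. It is convenient to
mark $J_a$ equally spaced points on it. Its center of mass is the oscillator
$X_0=(b_0e^{-\tau}+b_0^+e^{\tau})/\sqrt{2J_a}$.

By the dictionary of \cite{BMN}, four components of $b_0^+$ insert derivatives and the
other four insert $\Phi$. So the operators (\ref{ops}) are associated with the coherent
states
\begin{equation}\label{coh}
|A_i\rangle=c_i^{J_i}\,e^{\sqrt{2J_i}\,A_i\cdot b_0^+}|0,p_i^+\rangle,\qquad
\langle B_j|=c_j^{J_j}\,\langle0,p_j^+|\,e^{\sqrt{2J_j}\,B_j\cdot b_0}.
\end{equation}
Their overlap per marked point is $c_ic_je^{2A_i\cdot B_j}$, which is the pp--wave
limit of $d_{ij}$. Accordingly, in this section
$w_{ij}=J(2A_i\cdot B_j+\log c_ic_j)$. The scaling (II) means that the strings are
separated by distances of order $\sqrt{\alpha'}$, and
$s=|RA_{ii'}||RB_{jj'}|/2\pi\alpha'$.

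The cubic Hamiltonian \cite{SV,Pan} reconnects the strings at a pair of points. This
produces a cone of angle $4\pi$ on the world--sheet. If its tip is at $\tau=\tau_v$,
$\sigma=0$, the regular coordinates $p,q$ and the expansion of $X$ near it are
\begin{equation}\label{pq}
p+{\rm i}q=\sqrt{2(\tau-\tau_v+{\rm i}\sigma)},\qquad X=X(0)+P\,p+Q\,q+\dots
\end{equation}
For bosonic external states the operator inserted at the tip is the product of the
coefficients of the square root singularities of $\pr X$ and $\bar\pr X$, contracted
with $\Pi={\rm diag}(1_4,-1_4)$. These coefficients are proportional to $P\mp{\rm i}Q$.
Hence
\begin{equation}\label{H3}
-H_3=\frac1N\sum_{\rm pairs}{\cal P}\times({\rm reconnection}),\qquad
{\cal P}=\pi g\,\left(P\cdot\Pi P+Q\cdot\Pi Q\right),
\end{equation}
where the sum is over pairs of marked points. The constant in (\ref{H3}) is the standard
one. For unit normalized states of the zero modes, eq. (3.33) of \cite{Pan} reads
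\begin{equation}\label{norm}
H_3=\frac{\sqrt{J_1J_2J_3}}{2N}\,({\cal N}_x-{\cal N}_y)\times({\rm overlap}).
\end{equation}
Here ${\cal N}_x$ (${\cal N}_y$) is the number of incoming minus outgoing quanta in the
first (last) four directions, and the overlap of three vacua is one. The sign fixes the
phase of the one--string states. We verify below that (\ref{H3}) agrees with
(\ref{norm}).

One more known entry of the dictionary is needed. Let $\Sigma$ be the sum over pairs of
the reconnections alone, with the state of each piece of string left unchanged. The
products of traces in SYM have the Gram matrix $e^{\Sigma/N}$, and they correspond to
$e^{\Sigma/2N}$ acting on the orthonormal string states \cite{basis}. Thus the amplitude
to be compared with $G_h$ is the connected term ${\cal A}_h$ of order $N^{-V}$ in
\begin{equation}\label{amp}
\langle\{B_j\}|\;e^{\Sigma/2N}\;T\exp\left\{-\int_{-\infty}^{\infty}H_{\rm int}(\tau)\,d\tau\right\}\,
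e^{\Sigma/2N}\,|\{A_i\}\rangle .
\end{equation}
Besides $H_3$, the interaction contains contact terms. They are supported where
interaction points collide, and so do not enter the integrand at $\rho_e>0$.

\subsection{Cutting the LC diagrams into strips}

A term of order $N^{-V}$ is specified by an unordered set of $V$ pairs of marked points
and by $V$ times $\tau_v$. A reconnection coming from $e^{\Sigma/2N}$ is counted as one
at $\tau_v=\mp\infty$. In the interior of the moduli space the $2V$ points are distinct.
Then the reconnections commute, and each time runs over the whole line independently of
the others.

Cut the diagram along the lines $\sigma={\rm const}$ through the $2V$ points, as in
\cite{cells}. It falls into $2V$ infinite strips. The strip $e$ runs from an incoming
string $i$ to an outgoing string $j$ and has the width $l_e/2g$, where $l_e=J\rho_e$ is
an integer. Four strips, of types $ij$, $ij'$, $i'j'$ and $i'j$, meet at each
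interaction point. Take the strings as nodes, the strips as edges and the interaction
points as faces. This gives one of the graphs $\Gamma$ in (\ref{main}).

Conversely, $\Gamma$ and $\{l_e\}$ determine the pairs once an origin is chosen on each
incoming string. This gives the factor $\prod_iJ_i/|{\rm Aut}\,\Gamma|$. The
normalization of the cyclically invariant states gives $J_i^{-1/2}$ for each incoming
string and $J_j^{1/2}$ for each outgoing one. The constraints $\sum_{e\ni a}l_e=J_a$
express the $K-1$ widths on a spanning tree as integer combinations of the others and
of the $J_a$. Therefore the measure is
\begin{equation}\label{meas}
\frac{\prod_a\sqrt{J_a}}{N^V}\sum_\Gamma\frac{1}{|{\rm Aut}\,\Gamma|}\sum_{\{l_e\}}
\;\longrightarrow\;
J^{1-\frac K2}\,g_2^V\prod_a\sqrt{r_a}\,\sum_\Gamma\frac{1}{|{\rm Aut}\,\Gamma|}\int_{{\cal C}_\Gamma}d\rho .
\end{equation}

At fixed $\rho_e>0$ the smallest width $L$ tends to infinity. All world--sheet fields
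are free and have unit mass, so the fluctuations at different interaction points
decouple exponentially in $L$. The vacuum energies of bosons and fermions cancel. Hence
the determinants and the fermionic correlators reduce to the product of the factors
which they give in the three--string vertex, and these are already included in
(\ref{H3}). The self--contraction of ${\cal P}$ vanishes because ${\rm tr}\,\Pi=0$. The
integrand is thus $e^{W}\prod_v{\cal P}_v$ on the classical solution, where $-W$ is the
action including the boundary terms of the coherent states. We restore the constants
$c_a$ at the end.

\subsection{The classical solution and the amplitudes}

We need the continuous solution of $(\pr_\tau^2+\pr_\sigma^2-1)X=0$ such that
$X-A_ie^{-\tau}$ is bounded on the leg $i$ and $X-B_je^{\tau}$ is bounded on the leg
$j$. In the bulk of a strip it should approach $X_e=A_ie^{-\tau}+B_je^{\tau}$.

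Near an interaction point we use the coordinates (\ref{pq}). Then
$\tau-\tau_v=(p^2-q^2)/2$, $\sigma=pq$, and the distance to the tip is $r=(p^2+q^2)/2$.
The half--axes $q\to\pm\infty$ lead to the strings $i,i'$, and the half--axes
$p\to\pm\infty$ lead to $j,j'$. The equation becomes
$(\pr_p^2+\pr_q^2-p^2-q^2)X=0$. Since
\[
(\pr_p^2-p^2)\,e^{p^2/2}\erf p=e^{p^2/2}\erf p,\qquad
(\pr_q^2-q^2)\,e^{-q^2/2}=-e^{-q^2/2},
\]
it has the exact solution
\begin{equation}\label{somm}
X_v=\frac{A_i+A_{i'}+A_{ii'}\erf q}{2}\;e^{-\tau}
+\frac{B_j+B_{j'}+B_{jj'}\erf p}{2}\;e^{\tau}.
\end{equation}
This is Sommerfeld's solution of the diffraction problem \cite{Som} at an imaginary wave
number. From $1-\erf|q|\leq e^{-q^2}$ we see that $X_v-X_e=O(e^{-r})$ in each of the
four quadrants. For $r\geq1$ the same holds for the derivatives.

On each strip we interpolate smoothly, within its middle third, between the solutions
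(\ref{somm}) of its two borders. The resulting function has the required behaviour on
the legs and solves the equation up to a uniform error $O(e^{-L/3})$. By the maximum
principle it differs from the exact solution by $O(e^{-L/3})$. By the interior elliptic
estimates the same is true for the derivatives and for $P$ and $Q$. So in the limit we
can read off from (\ref{somm})
\begin{equation}\label{PQ}
P=\frac{B_{jj'}e^{\tau_v}}{\sqrt\pi},\qquad Q=\frac{A_{ii'}e^{-\tau_v}}{\sqrt\pi}.
\end{equation}

The exponent $W$ is a quadratic form in $A$ and $B$. Its derivatives with respect to
$\sqrt{2J_i}A_i$ and $\sqrt{2J_j}B_j$ are the classical values of $b_0^+$ on the leg $i$
and of $b_0$ on the leg $j$. Euler's identity then gives
\begin{equation}\label{Weul}
W=g\sum_iA_i\cdot\oint_id\sigma\,e^{-\tau}(1+\pr_\tau)X
+g\sum_jB_j\cdot\oint_jd\sigma\,e^{\tau}(1-\pr_\tau)X .
\end{equation}
The integrals are conserved along the legs. We take them at fixed finite times before
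and after all the interactions.

The function $X_e$ contributes $l_eA_i\cdot B_j$ to each of the two sums. Now consider
the contribution of $X_v-X_e$ to the leg $i$, on which $q>0$. The part proportional to
$B_{jj'}$ contains $\erf p-{\rm sign}\,p$. It is odd in $\sigma$ and drops out. In the
other part we use $\pr_\tau q=-q/2r$ and, at fixed $\tau$, $d\sigma=(2r/q)\,dp$ and
$q^2=p^2-2(\tau-\tau_v)$. This gives
\[
\frac{A_{ii'}}2\,e^{-2\tau}\int d\sigma\,\pr_\tau\erf q
=-\frac{A_{ii'}}{\sqrt\pi}\,e^{-2\tau}\int_{-\infty}^\infty dp\;e^{-q^2}
=-A_{ii'}\,e^{-2\tau_v}.
\]
The leg $i'$ receives the opposite vector. The outgoing legs are treated in the same way
with $\tau\to-\tau$. Altogether
\begin{equation}\label{W}
W=2\sum_el_e\,A_i\cdot B_j-g\sum_v\left(A_{ii'}^2\,e^{-2\tau_v}+B_{jj'}^2\,e^{2\tau_v}\right).
\end{equation}

We can now check the constant in (\ref{H3}). When the strings $1$ and $2$ join,
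${\cal N}_x$ acts on $e^W$ as $\sum_ix_i\cdot\pr_{x_i}-x_3\cdot\pr_{x_3}$, and similarly
for ${\cal N}_y$. So $({\cal N}_x-{\cal N}_y)/2$ multiplies $e^W$ by
$-g\,A_{12}\cdot\Pi A_{12}\,e^{-2\tau_v}$. By (\ref{PQ}) this is $-{\cal P}$, as
(\ref{norm}) requires.

The first sum in (\ref{W}), together with $\prod_ac_a^{J_a}$, gives
$e^{\sum w_e\rho_e}$. The time integrals factorize. With $A=A_{ii'}$ and $B=B_{jj'}$,
each of them is
\begin{equation}\label{time}
\int_{-\infty}^\infty d\tau\;g\left(A\cdot\Pi A\,e^{-2\tau}+B\cdot\Pi B\,e^{2\tau}\right)
\exp\left\{-gA^2e^{-2\tau}-gB^2e^{2\tau}\right\}.
\end{equation}
If $i\neq i'$ and $j\neq j'$, we substitute $gB^2e^{2\tau}=\frac s2e^u$ and use
$\int du\,e^{\pm u-s\cosh u}=2\BK_1(s)$. Since $A\cdot\Pi A/A^2=(1+d)/(1-d)$, and
similarly for $B$, we obtain
\[
\frac12\left(\frac{1+d}{1-d}+\frac{1+d'}{1-d'}\right)s\,\BK_1(s)=F .
\]
If $i\neq i'$ and $j=j'$, the integral (\ref{time}) equals $\frac12\frac{1+d}{1-d}$. A
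reconnection with $j=j'$, and no other, can also come from the left factor
$e^{\Sigma/2N}$ in (\ref{amp}), with the weight $\frac12$. The sum is $1/(1-d)$, which
is again $F$. The case $i=i'$, $j\neq j'$ is symmetric. If both pairs coincide, the
integral vanishes and the two factors $e^{\Sigma/2N}$ give $\frac12+\frac12=F$.
Together with (\ref{meas}) this establishes the second equality in (\ref{main}).

Let us add string excitations. Put $y_a=0$ and act on the incoming states with finitely
many oscillators $b^+_{n_\alpha}$, polarized along
$\Psi_1=(\Phi_4+{\rm i}\Phi_5)/\sqrt2$ or $\Psi_2=(\Phi_6+{\rm i}\Phi_7)/\sqrt2$. The mode
numbers are fixed and sum to zero on each string. The outgoing oscillators, labelled by
$\beta$, are of the same kind. To an oscillator on the string $a$ we assign the function
$\psi=r_a^{-1/2}e^{2\pi{\rm i}n\rho/r_a}$ of the coordinate $\rho=2g\sigma/J$ on this
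string, extended by zero to the other strings.

The oscillators are generated by adding
$\sum_\alpha\epsilon_\alpha\psi_\alpha/\sqrt{2J}$, with the corresponding polarizations,
to $A_i$, and the conjugate expression to $B_j$. These profiles vary on the scale $J/g$,
and their frequencies tend to one. So the construction above applies with a relative
error $O(g/J)$. The strips add
$\sum\epsilon_\alpha M_{\alpha\beta}\bar\epsilon_\beta$ to $W$, where
\begin{equation}\label{M}
M_{\alpha\beta}=\sum_e\int_ed\rho\;\psi_\alpha\,\overline{\psi}_\beta
\end{equation}
for equal polarizations, and $M_{\alpha\beta}=0$ otherwise. The terms at the interaction
points, both in $W$ and in ${\cal P}$, change by $O(g/J)$. The coefficient of
$\prod\epsilon\prod\bar\epsilon$ is the permanent of $M$. Thus for excited strings the
integrand of (\ref{main}) is multiplied by ${\rm per}\,M$.

\section{SUSY Yang--Mills theory side}

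We use the following results of \cite{hex,Cor,BCV1}. The connected genus $h$ correlator
of the operators (\ref{ops}) is a sum over ribbon graphs whose edges (bridges) are
bundles of parallel propagators. A graph has the weight
$N^{-V}\prod_a\sqrt{J_a}\,\prod d^{\,l}/|{\rm Aut}|$, where $l$ are the numbers of lines
in the bridges, times a factor due to the interactions. At a given order in $g^2$ the
interactions do not cross a sufficiently thick bridge. So this factor is a product over
the regions bounded by thick bridges. A quadrilateral region with $\ell\geq0$ lines
along one of its diagonals contributes the octagon $\mathbb O_\ell$. If two of its
corners belong to the same operator, it is protected and $\mathbb O_\ell=1$.

Otherwise \cite{KPS,BK}
\begin{equation}\label{oct}
\mathbb O_\ell=\frac12\sum_\pm\det\left(1-{\bf B}_\ell[\chi_\pm]\right),\qquad
\chi_\pm(k)=\frac{\cosh(\varphi\pm{\rm i}\theta)-\cos\phi}{\cosh\sqrt{(k/2g)^2+\xi^2}-\cos\phi},
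\end{equation}
where ${\bf B}_\ell[\chi]$ is the operator on $L^2([0,1],r\,dr)$ with the kernel
\begin{equation}\label{ker}
\int_0^\infty k\,dk\;\BJ_\ell(kr)\,\chi(k)\,\BJ_\ell(kr').
\end{equation}
The parameters are defined by $z,\bar z=e^{-\xi\pm{\rm i}\phi}$ and
$\alpha,\bar\alpha=e^{\varphi-\xi\pm{\rm i}\theta}$. Here $z\bar z$ is the product of the
squared lengths of two opposite sides, divided by the same product for the other two
sides. The product of the squared diagonals over the same denominator is
$(1-z)(1-\bar z)$. The cross--ratios $\alpha,\bar\alpha$ are built in the same way from
the scalar products of the $SO(6)$ polarizations.

\subsection{From SYM graphs to LC diagrams}

Here we take the limit (I), order by order in $g^2$. The counting extends that of
\cite{BCV1} to any $K$ and to non--zero diagonals.

The sums over the bridges of types $ii'$ and $jj'$ converge geometrically, because
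$|d_{ii'}|,|d_{jj'}|<1$. Let $\Gamma$ be the graph of the remaining bridges. By our
assumption on the $r_a$ it is connected. If it has $E$ edges, the sum over their widths
is $O(J^{E-K+1})$. Let its face $f$ have $n_f$ sides and the Euler characteristic
$\eta_f$. From $\sum_fn_f=2E$ and $K-E+\sum_f\eta_f=2-2h$ we get
\begin{equation}\label{euler}
2V-E=\sum_f\left(\frac{n_f}2-2\eta_f\right).
\end{equation}
All $n_f$ are even. A disc has $n_f\geq4$, because parallel bridges are counted as one.
Any other face has $\eta_f\leq0$ and $n_f\geq2$. Hence $E\leq2V$, with equality exactly
when all faces are quadrilateral discs. Only these graphs survive in the limit, and they
come with the measure (\ref{meas}).

The terms in which some edge of $\Gamma$ stays thin are smaller by a factor $1/J$.
Indeed, an edge on a cycle has a freely varying width. An edge whose removal disconnects
$\Gamma$ has a width of order $J$, again by the assumption on the $r_a$. So the
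interactions factorize over the faces, and the edges give
$\prod_ed_e^{\,l_e}\to e^{\sum w_e\rho_e}$.

A face may contain lines along either diagonal, but not along both. The only constraint
on the numbers of these lines is removed by the sum over the length of the last
operator. Therefore the limit (I) is given by the middle expression in (\ref{main}),
with $F$ replaced by the sum introduced in \cite{CHC},
\begin{equation}\label{sum}
\mathbb O=\mathbb O_0+\sum_{\ell\geq1}\left(d^{\,\ell}+d'^{\,\ell}\right)\mathbb O_\ell .
\end{equation}
For a face with coinciding corners this is a geometric series, and it equals $F$.

The operators dual to the excited strings of subsection 2.3 are obtained as follows
\cite{BMN}. We insert the fields $\Psi$ into $\Tr Z^{J_i}$ and sum over the position $l$
of each of them with the weight $J_i^{-1/2}e^{2\pi{\rm i}nl/J_i}$. The outgoing operators
are conjugate. A line $\Psi\bar\Psi$ can be drawn between any two neighbouring lines of
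a bridge, and the sum over its position is the Riemann sum for (\ref{M}). Placing it
outside the bridges, or within a fixed distance of a face or of another such line, loses
at least one factor of $J$. At a given order in $g^2$ the interactions move an isolated
$\Psi$ by a bounded number of sites, over which its phase changes by $O(1/J)$. With a
constant phase they cancel, being those of the two--point function of the protected
operator $\Tr\Psi Z^J$. Thus the integrand acquires the same factor ${\rm per}\,M$ as in
ST.

\subsection{The octagon in the pp--wave limit}

It remains to show that $\mathbb O\to F$ in the limit (II) for a face with four
different corners. After the limit (I) all $d_{ij}=1$. Hence $\alpha\bar\alpha=z\bar z$
and $(1-\alpha)(1-\bar\alpha)=dd'(1-z)(1-\bar z)$. In other words,
\[
\varphi=0,\qquad 2(\cosh\xi-\cos\theta)=dd'\,m^2,\qquad
m^2\equiv2(\cosh\xi-\cos\phi)=\frac{(1-z)(1-\bar z)}{\sqrt{z\bar z}}.
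\]
In the limit (II) we have $m^2=x_{ii'}^2x_{jj'}^2\,(1+O(1/g))$. So the quantities
$s_0=2gm$ and $s_1=s_0\sqrt{dd'}$ stay finite. The two functions $\chi_\pm$ coincide:
\[
\chi=\frac{(1-dd')\,m^2}{m^2+f(u)},\qquad
f(u)=2\cosh\sqrt{u^2+\xi^2}-2\cosh\xi,\qquad u=\frac k{2g}.
\]
We split this as $\chi=\chi_0+\delta\chi$, where
\begin{equation}\label{split}
\chi_0=\frac{s_0^2-s_1^2}{k^2+s_0^2},\qquad
\delta\chi=-(1-dd')\,m^2\,\varepsilon(u),\qquad
\varepsilon=\frac{f-u^2}{(m^2+u^2)(m^2+f)} .
\end{equation}

First we calculate $D_\ell=\det(1-{\bf B}_\ell[\chi_0])$ by the method of Jost and Pais
\cite{JP}. Put $\kappa=s_0^2-s_1^2$. The kernel (\ref{ker}) is the radial Green function
$\kappa\,\BI_\ell(s_0r_<)\BK_\ell(s_0r_>)$. It is the sum of the rank one kernel
$\kappa\,\BI_\ell(s_0r)\BK_\ell(s_0r')$ and of a Volterra kernel ${\bf V}$ supported at
$r'<r$. After multiplication by the measure $r'$ and conjugation by $r^\ell$ both kernels
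are bounded, so the classical Fredholm theory applies. As $\det(1-{\bf V})=1$, we get
\[
D_\ell=1-\kappa\int_0^1r\,dr\;\BK_\ell(s_0r)\,U(r),\qquad
U=(1-{\bf V})^{-1}\,\BI_\ell(s_0r).
\]
Differentiating the Volterra equation twice, we find that $U$ solves the modified Bessel
equation with $s_0^2$ replaced by $s_0^2-\kappa=s_1^2$. It behaves as $\BI_\ell(s_0r)$
at the origin. Thus $U=(s_0/s_1)^\ell\,\BI_\ell(s_1r)$.

The Wronskian $r\left[\BK_\ell(s_0r)\,\pr_rU-U\,\pr_r\BK_\ell(s_0r)\right]$ equals one at
$r=0$, and its derivative is $-\kappa\,r\,\BK_\ell(s_0r)\,U$. So $D_\ell$ is its value at
$r=1$:
\begin{equation}\label{D}
D_\ell=\left(\frac{s_0}{s_1}\right)^{\ell}
\left(s_1\frac{\pr}{\pr s_1}-s_0\frac{\pr}{\pr s_0}\right)\BI_\ell(s_1)\,\BK_\ell(s_0).
\end{equation}

Next we sum over $\ell$. Graf's addition theorem (\cite{Wat}, \S11.3) states that
\[
\sum_{\ell\in\mathbb Z}\zeta^\ell\,\BI_\ell(s_1)\BK_\ell(s_0)=\BK_0(\hat s),\qquad
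\hat s^2=(s_0-\zeta s_1)(s_0-s_1/\zeta),
\]
provided $s_1|\zeta|^{\pm1}<s_0$. Apply $s_1\pr_{s_1}-s_0\pr_{s_0}$ at fixed $\zeta$.
This operator maps $\hat s^2$ to $-2\kappa$, so the right side becomes
$\kappa\,\BK_1(\hat s)/\hat s$. Then put $\zeta=d\,s_0/s_1$, so that
$1/\zeta=d's_0/s_1$. The condition of the theorem turns into $|d|,|d'|<1$, and we obtain
\begin{equation}\label{graf}
D_0+\sum_{\ell\geq1}\left(d^{\,\ell}+d'^{\,\ell}\right)D_\ell
=\frac{1-dd'}{(1-d)(1-d')}\;\hat s\,\BK_1(\hat s),\qquad
\hat s=s_0\sqrt{(1-d)(1-d')}.
\end{equation}
The case $dd'=0$ follows by continuity.

Finally we estimate the effect of $\delta\chi$. Below $C$ denotes constants independent
of $g$ and $\ell$. The Hankel transform is unitary, so
$\|{\bf B}_\ell[\chi]\|\leq\sup|\chi|$. Since (\ref{ker}) is an integral of rank one
operators, its trace and its trace norm obey
\[
{\rm tr}\,{\bf B}_\ell[\chi]=\int_0^\infty dk\;\omega_\ell\,\chi,\qquad
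\|{\bf B}_\ell[\chi]\|_1\leq\int_0^\infty dk\;\omega_\ell\,|\chi|,\qquad
\omega_\ell(k)=k\int_0^1\BJ_\ell(kr)^2\,r\,dr .
\]
We bound $\omega_\ell$ by inserting $e^{1-r^2}$ and extending the integral to infinity.
Weber's integral (\cite{Wat}, \S13.31) and the inequality $\BI_\ell\leq\BI_0$ give
\[
\omega_\ell(k)\leq\frac k2\,e^{1-k^2/2}\,\BI_\ell(k^2/2)\leq C .
\]
Also $\omega_\ell(k)\to1/\pi$ as $k\to\infty$ at fixed $\ell$.

The points are Euclidean, so $\phi$ is real and $\xi^2\leq m^2$. The Taylor series of
$\cosh$ shows that $f\geq u^2$, and that $f-u^2\leq Cu^2(u^2+m^2)$ for $u,m\leq1$. Hence
$0\leq\varepsilon\leq C$ for $u\leq1$, while $\varepsilon\leq1/u^2$ for all $u$. It
follows that, uniformly in $\ell$,
\[
\|{\bf B}_\ell[\chi_0]\|_1\leq C,\qquad
\|{\bf B}_\ell[\delta\chi]\|_1\leq C/g,\qquad
\|{\bf B}_\ell[\delta\chi]\|\leq C/g^2 .
\]
So $1-{\bf B}_\ell[\chi]$ differs from
$(1-{\bf B}_\ell[\chi_0])(1-{\bf B}_\ell[\delta\chi])$ by $O(g^{-2})$ in the trace norm.
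The determinant is Lipschitz on bounded sets in this norm. Therefore, again uniformly in
$\ell$,
\[
\mathbb O_\ell=D_\ell\left(1-{\rm tr}\,{\bf B}_\ell[\delta\chi]\right)+O(g^{-2}),
\qquad |D_\ell|\leq C .
\]
By dominated convergence,
\[
-g\;{\rm tr}\,{\bf B}_\ell[\delta\chi]
=\frac\kappa2\int_0^\infty du\;\omega_\ell(2gu)\,\varepsilon(u)
\;\longrightarrow\;\frac\kappa{2\pi}\int_0^\infty du\left(\frac1{u^2}-\frac1{4\sinh^2(u/2)}\right)
=\frac\kappa{4\pi}.
\]
The uniform bounds allow us to substitute this into (\ref{sum}) term by term:
\begin{equation}\label{final}
\mathbb O=\frac{1-dd'}{(1-d)(1-d')}\;\hat s\,\BK_1(\hat s)
\left[1+\frac{(1-dd')\,s_0^2}{4\pi g}\right]+o(1/g).
\end{equation}
In the limit (II) we have $x_{ii'}^2(1-d)/A_{ii'}^2\to1$, and similarly for $B$. Hence
$\hat s\to s$ and $\mathbb O\to F$. This establishes the first equality in (\ref{main}).

Note that the coefficient $2g$ in $s$ comes here from the argument $k/2g$ in (\ref{oct}),
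while in section 2 it came from the string tension. At large $s$ we have
$s\BK_1(s)\simeq\sqrt{\pi s/2}\;e^{-s}$. For $d=d'=0$ the exponent agrees with the area
found in \cite{BCV2} at $z,\bar z\to1$. It was remarked there that the prefactor becomes
important in this region. Eq. (\ref{final}) supplies it, and (\ref{time}) derives it from
the world--sheet. A similar scaling limit of a different Bessel determinant was solved
in \cite{BBK}.

\subsection{Correlation functions}

Let us write out the first cases of (\ref{main}). For $K=2$, $h=1$ there is one graph,
with four edges and $|{\rm Aut}\,\Gamma|=4$. Its polytope has the volume $1/3!$. At $w=0$
we get $g_2^2/24$, which is the known torus correction \cite{torus}. For $K=3$, $h=0$
there is one face, and at $w=0$ we get $g_2\sqrt{r_1r_2}/(1-d_{12})$. This is the
generating function of the protected structure constants $\sqrt{J_1J_2J_3}/N$.

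Now take $K=4$, $h=0$, with incoming operators $1,2$, outgoing operators $3,4$ and
$r_1>r_3>r_4>r_2$. Using the constants $c_a$ we set to zero all $w_{ij}$ except
$w_{24}=w$. Three graphs have non--empty polytopes. The first is the square, with
$0<\rho_{24}<r_2$. The other two have a double edge, $13$ or $14$, and one of the
remaining nodes on each side of it. Their polytopes have the lengths $r_1-r_4$ and
$r_1-r_3$. Both sides of (\ref{main}) are equal to
\begin{equation}\label{four}
g_2^2\sqrt{r_1r_2r_3r_4}\left[\frac{e^{wr_2}-1}{w}\;F^2
+\frac{r_1-r_4+(r_1-r_3)\,e^{wr_2}}{(1-d_{12})(1-d_{34})}\right].
\end{equation}

For example, put $\Tr Z^{J_1}$ and $\Tr Z^{J_2}$ at the Euclidean time $-T$ on a great
circle of $S^3$, at an angle $\gamma_{12}$ from each other. Put $\Tr\bar Z^{J_3}$ and
$\Tr\bar Z^{J_4}$ at the time $T$ on the orthogonal great circle, at an angle
$\gamma_{34}$. Then the correlator divided by its free value tends to
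\begin{equation}\label{ratio}
1-\frac{J_2}{J_1}\left(1-s^2\,\BK_1(s)^2\right),\qquad
s=8g\,e^{-2T}\sin\frac{\gamma_{12}}2\,\sin\frac{\gamma_{34}}2 .
\end{equation}

These formulae account for the two difficulties found in \cite{BKPSS}, where the
positions were held fixed. The first was a discontinuity of the free correlator at
$d_{13}d_{24}=d_{14}d_{23}$. By (\ref{four}) it is a smooth crossover of width $1/J$.
The second was a one--loop correction growing as $\lambda$. It corresponds to the first
term of the expansion $s^2\BK_1(s)^2=1+s^2\log s+\dots$ of a bounded function. Both
difficulties disappear when the positions are scaled together with $J$ and $g$.

\section{Conclusions}

We have derived a relation of the kind proposed in \cite{Akh}, between the interacting SYM
and the interacting ST, for any number of points and at any genus. It holds graph by
graph and point by point in ${\cal C}_\Gamma$. A thick bridge of propagators is a strip
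of the LC diagram. A sum of octagons over the diagonal bridge is one interaction point
integrated over its time.

The two factors in (\ref{F}) have separate origins. The function $s\BK_1(s)$ depends on
$x_{ii'}^2$ and $y_{ii'}^2$ only through their sum, in line with the ten--dimensional
symmetry of \cite{CHC}. In ST this is the $SO(8)$ symmetry of the bosonic action. The
rational factor counts free Wick contractions in SYM. In ST it comes from the matrix
$\Pi$ in the vertex.

Several questions remain open. At finite $\lambda/J^2$ the strips have finite widths, and
one has to include the correlations between the interaction points, the contact terms
and the boundary of the moduli space. We have not estimated these effects. We have also
not treated fermionic external states, or string excitations other than $\Psi_1$ and
$\Psi_2$. Finally, the $1/g$ term in (\ref{final}) is so far a result of SYM only. It
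should follow from the first curvature correction to the LC action and vertex.

\end{document}
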